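\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\setenumerate[1]{label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\op}{\operatorname}
\newcommand{\ul}{\underline}
\newcommand{\ENH}{\mathrm{ENH}}
\newcommand{\FML}{\mathrm{FML}}
\newcommand{\TRCAT}{\mathrm{TRCAT}}
\newcommand{\Fun}{\op{Fun}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\Yo}{\op{Yo}}
\newcommand{\rep}{\op{rep}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
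\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\dL}{\mathbf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Six operations over an arbitrary ring]{Six operations on dg enhancements\\ over an arbitrary commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schn\"urer lifted the six functor formalism for ringed spaces over a field to dg enhancements. We construct a coherent lift over every commutative ring. The operations become dg functors, and the relations become roofs of dg natural transformations. Over no nonzero ring can the roofs be avoided.
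\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Derived categories of sheaves on ringed spaces are related by the functors $\otimes^\dL$, $\dR\sHom$, $\dL\alpha^*$, $\dR\alpha_*$, $\dR\alpha_!$, $\alpha^!$ and by many natural transformations between their composites \cite{Sp,SS}. For ringed spaces over a field, Schn\"urer \cite[Thm.~1.1]{S} lifted these functors to dg functors between the categories $\II(X)$ of h-injective complexes of injectives. He lifted the transformations to zig-zags of dg natural transformations. His construction needs dg functorial injective resolutions, which do not exist over $\bZ$ \cite[Lemma~4.4]{S}. We remove the hypothesis on the base.

\begin{theorem}\label{t:main}
Let $R$ be any commutative ring. The six functor formalism for $R$-ringed spaces and the four functor formalism for $R$-ringed topoi lift to dg $R$-enhancements.
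\end{theorem}

Taking $R=\bZ$ covers all ringed spaces and ringed topoi. The precise statement is Theorem~\ref{t:precise}. It goes beyond \cite{S} in three more respects, also when $R$ is a field.
\begin{enumerate}
\item The $!$-functors are treated for arbitrary structure sheaves, not only constant ones.
\item In \cite[\S1.7]{S} a list of diagrams is shown to commute, and others are expected to commute \cite[\S2.1.4]{S}. We prove a general coherence theorem.
\item The three statements on 2-morphisms left open in \cite[\S9]{S} hold for all our enhancements, and also for the categories $\II(X)$.
\end{enumerate}

\subsection{}
The ideal outcome, formulated in \cite[\S1.2]{S}, would be a formalism with no zig-zags at all. This is impossible, even if its relations are only required up to homotopy.

\begin{theorem}\label{t:no}
Let $R\neq0$. There is no choice of dg $R$-enhancements and of dg functors lifting the operations for which all isomorphisms of the formalism, and their inverses, are induced by dg natural transformations.
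\end{theorem}

The proof uses the projection formula for a non-flat morphism. So it applies to the formalism of Theorem~\ref{t:main}, and it makes no claim about the smaller one of \cite{S}. We also show that the categories $\II(X)$ cannot be used in Theorem~\ref{t:main} unless $R$ is von Neumann regular.

\subsection{}
Our enhancement $\E(X)$ is quasi-equivalent to $\II(X)$. It is chosen so that dg functors $\sA\to\E(X)$ describe complexes of sheaves with an action of $\sA$, for a class of dg categories $\sA$ that contains all tensor products of the $\E(Y)$ and their opposites. Such complexes have flat and injective resolutions over any ring, and these replace functorial resolutions. The price is size: the Hom complexes of $\E(X)$ lie in the next universe.

Coherent six functor formalisms with integral coefficients are known for $\infty$-categories \cite{LZ,V,HM,Sch}; see \cite{H} for derivators. In dg terms they provide quasi-functors, whereas Theorem~\ref{t:main} asks for dg functors between fixed enhancements. We take from these works the idea of expressing coherence by correspondences. The use of quasi-representable bimodules is due to Keller and To\"en \cite{K,T}, and our enhancements are a size-controlled variant of the categories of h-projective quasi-representable modules in \cite{T,CS}. Adjoints of quasi-functors are studied in \cite{G,I,AL}. The functors $\alpha_!(L\otimes-)$ go back to Verdier, and their comparison by tensor products of resolutions follows \cite[\S7]{S}. Theorem~\ref{t:no} is in the spirit of Tamarkin's observation that derived natural transformations compose only up to homotopy \cite{Ta}.

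\subsection{Plan of the article}
Section~\ref{s:description} states the results precisely. Section~\ref{s:2mor} treats 2-morphisms, and section~\ref{s:enh} constructs the enhancements. Sections~\ref{s:four} and~\ref{s:two} lift the operations and their relations. Section~\ref{s:counter} contains the negative results.

\subsection{Conventions}\label{s:conv}
Dg categories and dg functors are $R$-linear. We write $[\sA]$ for the homotopy category and $\Fun(\sA,\sB)$ for the dg category of dg functors. A \emph{transformation} is a closed dg natural transformation of degree zero. Quasi-isomorphisms and acyclicity of dg functors are meant objectwise.

We fix universes $\sU\in\sV$, and use a larger one tacitly for functor categories. Rings, spaces and sites are $\sU$-small, and structure sheaves are commutative. The categories $\D(X)$ and $\II(X)$ are formed from $\sU$-small modules, whereas $\C(X)$ is the dg category of complexes of $\sV$-small modules. Such modules are filtered colimits of $\sU$-small ones, and inverse images extend to them by colimits. A complex is \emph{small} if it is isomorphic in the derived category of $\C(X)$ to a $\sU$-small complex. We use the following facts.
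\begin{itemize}
\item Objects of $\II(X)$ stay h-injective in $\C(X)$. Hence $\D(X)$ is equivalent to the derived category of small complexes \cite[Prop.~B.2]{S}.
\item Every complex has an h-flat resolution built from the modules $j_!\cO_U$ \cite[06YS, 077J]{St}. For a $\sU$-small complex it can be taken $\sU$-small, and it is h-flat in both universes.
\item Inverse images and tensor products of h-flat complexes are h-flat. They are acyclic if one of the inputs is \cite[Props.~A.1, A.2]{S}.
\item Let a full triangulated subcategory contain a left resolution of every object, or a right resolution of every object. Then its inclusion becomes an equivalence after dividing by the acyclic objects \cite[\S10.2]{KS}.
\end{itemize}

\section{Description of the main results}\label{s:description}

\subsection{The 2-multicategory of enhancements}
Let $\ENH_R(\sA;\sB)$ be the category of dg functors $\sA\to\sB$ and transformations, with the objectwise homotopy equivalences inverted. The 2-multicategory $\ENH_R$ of \cite[\S5.2]{S} has as objects the $\sV$-small additive pretriangulated dg categories. Its morphism categories are the categories $\ENH_R(\sA_1\otimes\dots\otimes\sA_n;\sB)$. Passing to homotopy categories gives a functor $[-]$ from $\ENH_R$ to the 2-multicategory $\TRCAT_R$ of triangulated $R$-categories.

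\subsection{The 2-multicategory of formulas}
A morphism $\alpha\colon Y\to X$ of ringed spaces is \emph{$!$-able} if the underlying map is separated and locally proper \cite{SS} and $\alpha_!$ has finite cohomological dimension on $\cO_Y$-modules. For constant structure sheaves this is the hypothesis of \cite{S}.

Let $\FML_R$ be the $R$-linear 2-multicategory of formulas of \cite[\S8]{S}, with $R$ in place of the field and with arbitrary structure sheaves. Its objects are the $R$-ringed sites and their formal opposites. Its 1-morphisms are freely generated by the following symbols and their opposites: $\cO$, $\otimes$, $\sHom$; $\alpha^*$, $\alpha_*$ for morphisms of $R$-ringed topoi; $\alpha_!$ for morphisms of $R$-ringed spaces; $\alpha^!$ for $!$-able ones; and one symbol without inputs for each complex. (We read the further symbols $\alpha^{-1}$ and $\Hom$ of \cite{S} as $\alpha^*$ and $\Gamma\sHom$.) Its 2-morphisms are generated by the following ones and their opposites, where $\cong$ means that the generator is declared invertible.
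\begin{enumerate}[label=(F\arabic*)]
\item The unit, associativity and symmetry isomorphisms of $\otimes$, and
\[\alpha^*(x\otimes y)\cong\alpha^*x\otimes\alpha^*y,\quad\alpha^*\cO\cong\cO,\quad\beta^*\alpha^*\cong(\alpha\beta)^*,\quad\id^*\cong\id.\]
\item For $!$-able morphisms,
\[\alpha_!\beta_!\cong(\alpha\beta)_!,\quad\id_!\cong\id,\quad\alpha_!x\otimes y\cong\alpha_!(x\otimes\alpha^*y).\]
For a cartesian square $\alpha\beta'=\beta\alpha'$ of ringed spaces with $\alpha$ $!$-able, the base change morphism $\beta^*\alpha_!\to\alpha'_!\beta'^*$. It is invertible if the square is Tor-independent on stalks.
\item The units and counits of $(\alpha^*,\alpha_*)$ and $(\alpha_!,\alpha^!)$.
\item The composition and identity isomorphisms for $\alpha_*$ and $\alpha^!$, and
\begin{align*}
\sHom(x\otimes y,z)&\cong\sHom(x,\sHom(y,z)),\\
\alpha_*\sHom(\alpha^*x,y)&\cong\sHom(x,\alpha_*y),\\
\alpha_*\sHom(x,\alpha^!y)&\cong\sHom(\alpha_!x,y),\\
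\sHom(\alpha^*x,\alpha^!y)&\cong\alpha^!\sHom(x,y).
\end{align*}
\item The morphism $\alpha_!\to\alpha_*$, invertible if $\alpha$ is proper.
\item The 2-morphisms without inputs listed in \cite[\S8]{S}, with their relations: morphisms of complexes, and the comparison maps between underived and derived functors at given complexes.
\end{enumerate}
The derived categories and derived functors give an interpretation $\D\colon\FML_R\to\TRCAT_R$.

\subsection{Correspondences}\label{s:corr}
A \emph{correspondence} from $(X_1,\dots,X_n)$ to $Y$ is an $R$-ringed space $Z$ with morphisms $q_i\colon Z\to X_i$ and a $!$-able morphism $p\colon Z\to Y$. Correspondences are substituted into each other by fiber products, see Lemma~\ref{l:adapted}.

A \emph{left formula} is a composite of symbols $\cO$, $\otimes$, $\alpha^*$ and $\alpha_!$ (for $!$-able $\alpha$), with its inputs in any order. A left formula $t$ on ringed spaces has a correspondence $c_t$. For $\cO$ and $\otimes$ all legs are identities. For $\alpha^*$ we take $q_1=\alpha$ and $p=\id$, and for $\alpha_!$ we take $q_1=\id$ and $p=\alpha$. We extend by substitution. Each 2-morphism in (F1) and (F2) comes with a canonical isomorphism of correspondences.

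\begin{theorem}\label{t:precise}
For every commutative ring $R$ there is a functor $\FML_R\to\ENH_R$ of $R$-linear 2-multicategories, $X\mapsto\E(X)$ and $t\mapsto\ul t$, with the following properties.
\begin{enumerate}
\item Each $\E(X)$ is strongly pretriangulated and quasi-equivalent to $\II(X)$. The composite with $[-]$ is pseudo-naturally equivalent to $\D$.
\item The 2-morphisms \textup{(F3)} define adjunctions in $\ENH_R$. The 2-morphisms \textup{(F4)} are conjugate in $\ENH_R$ to 2-morphisms built from \textup{(F1)} and \textup{(F2)}.
\item A diagram built from \textup{(F1)} commutes in $\ENH_R$ if it commutes for the underived functors on complexes.
\item Let $t,t'$ be left formulas on ringed spaces, where $\alpha_!$ occurs in $t'$ only for flat $\alpha$. Two 2-morphisms $\ul t\to\ul t'$ composed from \textup{(F1)}, \textup{(F2)} and inverses are equal if they induce the same isomorphism of correspondences.
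\item Every 2-morphism between these enhancements is a single roof. It is invertible if and only if its image in $\TRCAT_R$ is.
\end{enumerate}
\end{theorem}

The flatness condition in (d) is automatic for the constant coefficients of \cite{S}, and Theorem~\ref{t:coherence} weakens it. Conjugation carries the diagrams in (c) and (d) to commutative diagrams for $\alpha_*$, $\alpha^!$ and $\sHom$. In particular, (b) and (c) include all diagrams of \cite[\S1.7]{S}.

\section{2-morphisms in $\ENH_R$}\label{s:2mor}

The next result proves statements (I)--(III) of \cite[\S9]{S} for all strongly pretriangulated targets, with no assumption on sizes.

\begin{proposition}\label{p:verdier}
Let $\sB$ be strongly pretriangulated. Then $\ENH_R(\sA;\sB)$ is the Verdier quotient of $[\Fun(\sA,\sB)]$ by the objectwise contractible functors. Every morphism in it is a roof $\tau=vu^{-1}$, with $u$ an objectwise homotopy equivalence. The following are equivalent: $\tau$ is invertible; $v$ is an objectwise homotopy equivalence; $[\tau]$ is invertible.
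\end{proposition}

\begin{proof}
Shifts and cones in $\sB$ are dg functorial, so $\Fun(\sA,\sB)$ is strongly pretriangulated. The cylinder $\op{Cone}(F\to F\oplus F)$ projects to $F$ by a homotopy equivalence, of which both inclusions of $F$ are sections. Hence inverting the homotopy equivalences of $\Fun(\sA,\sB)$ identifies homotopic transformations, and it produces $[\Fun(\sA,\sB)]$.

A transformation is an objectwise homotopy equivalence exactly when its cone is objectwise contractible. This gives the Verdier quotient, and with it the roofs. If $\tau$ is invertible, so is $[\tau]$. If $[\tau]$ is invertible, so is $[v]$, which says that $v$ is an objectwise homotopy equivalence. In that case $\tau$ is invertible.
\end{proof}

\section{The dg enhancements}\label{s:enh}

\subsection{Fixed data}
For each $R$-ringed site $X$ choose a cofibrant replacement $r\colon\sP_X\to\II(X)$ of dg categories. This is a quasi-equivalence, and the Hom complexes of $\sP_X$ are h-projective over $R$ \cite[Prop.~2.3]{T}.

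Choose an infinite cardinal $\kappa\in\sV$ bounding the cardinalities of $R$ and of all $\sP_X$. Put $\lambda=\beth_{\kappa^+}\in\sV$. Sets of cardinality $<\lambda$ are stable under power sets and under unions of at most $\kappa$ sets.

\begin{definition}
Let $\E(X)$ be the dg category of right dg $\sP_X$-modules that have cardinality $<\lambda$ and are \emph{homotopy equivalent} to a representable module. We keep one module from each isomorphism class.

A $\sV$-small dg category $\sA$ is \emph{moderate} if its Hom complexes are h-projective over $R$ and of cardinality $<\lambda$, and $[\sA]$ has at most $\kappa$ isomorphism classes.
\end{definition}

The Yoneda functor $\sP_X\to\E(X)$ is a quasi-equivalence. Since $\sP_X$ is pretriangulated, $\E(X)$ is closed under shifts and cones. Its Hom complexes are homotopy equivalent to those of $\sP_X$. Hence $\E(X)$ is strongly pretriangulated and moderate. Opposites and finite tensor products of moderate categories are moderate.

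\subsection{Bimodules}
We view a bimodule as a dg functor from $\sA$ to right $\sB$-modules. Let $\rep(\sA,\sB)$ be the full subcategory of the derived category of bimodules on those $M$ for which each $M(a)$ is quasi-isomorphic to a representable module. A dg functor $F\colon\sA\to\sB$ gives the bimodule $\Yo(F)=\sB(-,F-)$.

\begin{proposition}\label{p:rectify}
Let $\sA$ be moderate and $\sP=\sP_X$.
\begin{enumerate}
\item Every $M\in\rep(\sA,\sP)$ has a semi-free resolution $N\to M$ that takes values in $\E(X)$.
\item The obvious functor $\ENH_R(\sA;\E(X))\to\rep(\sA,\sP)$ is an equivalence. So is $\Yo\colon\ENH_R(\sA;\E(X))\to\rep(\sA,\E(X))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose a set $A_0$ of at most $\kappa$ objects meeting every isomorphism class of $[\sA]$. Put $N_0=0$. Given $N_n\to M$, form $N_{n+1}$ by attaching a shift of $\sA(a,-)\otimes_R\sP(-,x)$ for each cohomology class of $\op{Cone}(N_n\to M)(a)(x)$, with $a\in A_0$ and $x\in\sP$. Let $N$ be the union. Then $N(a)\to M(a)$ is a quasi-isomorphism for $a\in A_0$. It is one for all $a$, since dg functors preserve homotopy equivalences.

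By induction, fewer than $\lambda$ cells are attached at each step. So each $N(b)$ has cardinality $<\lambda$. It is the union of a degreewise split filtration whose quotients are sums of shifts of modules $\sA(a,b)\otimes_R\sP(-,x)$. These are h-projective because $\sA(a,b)$ is h-projective over $R$. Thus $N(b)$ is h-projective and quasi-isomorphic to a representable module, hence homotopy equivalent to it.

(b) An acyclic object of $\E(X)$ is contractible. So the first claim follows from (a), Proposition~\ref{p:verdier} and the last fact in \ref{s:conv}. The functor $\sA^\opp\otimes\sP\to\sA^\opp\otimes\E(X)$ is fully faithful and a quasi-equivalence. Restriction along it is an equivalence of derived categories \cite{K} that takes $\Yo(F)$ to $F$. This gives the second claim.
\end{proof}

\subsection{Adjoints}

\begin{proposition}\label{p:adjoint}
Let $\sA$ be moderate, $\sB=\E(X)$ and $\sC=\E(Y)$. Let $T\colon\sA\otimes\sB\to\sC$ be a dg functor such that each $[T](a,-)$ has a right adjoint. Then there are a dg functor $H\colon\sA^\opp\otimes\sC\to\sB$ and an isomorphism
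\[\psi\colon\sB(b,H(a,c))\cong\sC(T(a,b),c)\]
in $\rep(\sA^\opp\otimes\sC,\sB)$. If $\sA=R$, then $\psi$ makes $(T,H)$ an adjunction in $\ENH_R$.
\end{proposition}

\begin{proof}
For fixed $a$ and $c$, the counit of the adjunction gives a map from a representable module to $\sC(T(a,-),c)$. It is bijective on $H^0$, and on all $H^n$ by shifting $b$. Proposition~\ref{p:rectify} now gives $H$ and $\psi$.

Let $\sA=R$. Write $T^*$ for restriction of modules and $T_!$ for its left adjoint. Let $\eta\colon\id\to HT$ correspond to $\Yo(\id)\to T^*\Yo(T)\cong\Yo(HT)$. For a moderate $\sE$ and dg functors $U\colon\sE\to\sB$ and $V\colon\sE\to\sC$, we claim that
\begin{equation}\label{e:adj}
\ENH_R(\sE;\sC)(TU,V)\to\ENH_R(\sE;\sB)(U,HV),\qquad f\mapsto Hf\circ\eta U,
\end{equation}
is bijective. Under $\Yo$ and $\psi$ this is the restriction map
\[\Hom(\Yo(TU),\Yo(V))\to\Hom(\Yo(U),T^*\Yo(V))\]
in the derived categories of bimodules. Take a semi-free resolution $N\to\Yo(U)$. As in the previous proof, each $N(e)$ is h-projective, so $N\to\Yo(U)$ is an objectwise homotopy equivalence. Therefore $T_!N\to T_!\Yo(U)=\Yo(TU)$ is a semi-free resolution too. The claim follows from the adjunction $(T_!,T^*)$.

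For $U=H$ and $V=\id$ we get $\varepsilon\colon TH\to\id$ with $H\varepsilon\circ\eta H=\id$. For $U=\id$ and $V=T$, both $\varepsilon T\circ T\eta$ and $\id_T$ are mapped to $\eta$, so they agree.
\end{proof}

The isomorphisms $\psi$ can be composed and restricted along dg functors in the parameter $a$. So the right adjoint of a composite is the composite of the right adjoints. A 2-morphism $T\to T'$ induces a morphism $\sC(T'(a,b),c)\to\sC(T(a,b),c)$ of bimodules. As $\Yo$ is fully faithful, this gives a unique \emph{conjugate} 2-morphism $H'\to H$. Conjugation respects compositions and induces the usual conjugation on homotopy categories. For $\sA=R$ it is the usual conjugation in a 2-category, because \eqref{e:adj} is induced by $\psi$.

\subsection{Sheaves with parameters}
Let $\sA$ be moderate. Let $\D(\sA;X)$ be the Verdier quotient of $[\Fun(\sA,\C(X))]$ by the acyclic functors, and let $\D_s(\sA;X)$ be its full subcategory of functors with small values. We call a functor \emph{flat} if its values are h-flat.

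\begin{lemma}\label{l:resolve}
Every $M\colon\sA\to\C(X)$ admits quasi-isomorphisms $F\to M\to J$, where $F$ is flat and $J$ has h-injective values.
\end{lemma}

\begin{proof}
An h-projective complex $P$ of $R$-modules is homotopy equivalent to a semi-free one. So $P\otimes_R-$ preserves acyclic complexes of sheaves. It follows that $P\otimes_R-$ preserves h-flat complexes and that $\Hom_R(P,-)$ preserves h-injective ones.

Put $M^0=M$. Given $M^n$, choose h-flat resolutions $G_a\to M^n(a)$, and let $M^{n+1}$ be the cone of $\bigoplus_a\sA(a,-)\otimes_RG_a\to M^n$. The map $M^n\to M^{n+1}$ is zero on cohomology sheaves, so the union $M^\infty$ is acyclic. Hence $F=(M^\infty/M)[-1]\to M$ is a quasi-isomorphism. The functor $F$ has a degreewise split filtration with flat quotients, so it is flat.

Dually, put $M_0=M$. Choose h-injective resolutions $M_n(a)\to I_a$, and let $M_{n+1}$ be the shifted cone, mapping to $M_n$, of
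\[M_n\to K_n=\prod\nolimits_a\Hom_R(\sA(-,a),I_a).\]
In the derived category, $M_n(a)\to K_n(a)$ is a split monomorphism, so $M_{n+1}(a)\to M_n(a)$ vanishes. Put $J_n=\op{Cone}(M_n\to M)$. Up to homotopy this is an iterated extension of $K_0,\dots,K_{n-1}$, so its values are h-injective. The same holds for
\[J=\op{Cone}\bigl(1-\mathrm{shift}\colon\textstyle\prod J_n\to\prod J_n\bigr)[-1],\]
and the maps $M\to J_n$ define $M\to J$. Let $W$ be any object of the derived category. For $n\geq1$ the maps $\Hom(W,M(a))\to\Hom(W,J_n(a))$ are injective, and their cokernels form a tower with zero transition maps. By the Milnor sequence, $\Hom(W,M(a))\to\Hom(W,J(a))$ is bijective. So $M\to J$ is a quasi-isomorphism.
\end{proof}

Define $\pi=\pi_X\colon\E(X)\to\C(X)$ by $\pi(P)=P\otimes_{\sP_X}r$. Its values are homotopy equivalent to objects of $\II(X)$. Using Lemma~\ref{l:resolve} with $\sA=\E(X)$, we fix a flat resolution $\phi=\phi_X\to\pi_X$.

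\begin{theorem}\label{t:represent}
For every moderate $\sA$, composition with $\phi$ is an equivalence
\[\ENH_R(\sA;\E(X))\xrightarrow{\ \sim\ }\D_s(\sA;X).\]
\end{theorem}

\begin{proof}
We may use $\pi$ instead of $\phi$. Let $\sJ\subset\C(X)$ consist of the small h-injective complexes. By Lemma~\ref{l:resolve}, $\D_s(\sA;X)$ is the quotient of $[\Fun(\sA,\sJ)]$ by the acyclic functors.

The functor $-\otimes_{\sP_X}r$ has the right adjoint $\rho(J)=\Hom(r-,J)$. Every object of $\sJ$ is homotopy equivalent to some $r(x)$. So $\rho$ takes $\sJ$ to quasi-representable modules, and it preserves and reflects quasi-isomorphisms in $\sJ$. The unit $P\to\rho\pi P$ is a quasi-isomorphism for representable $P$, hence for all $P\in\E(X)$.

For $J\colon\sA\to\sJ$ choose a resolution $N\to\rho J$ as in Proposition~\ref{p:rectify}(a). As $N$ is semi-free, it is functorial in $J$ up to homotopy. Thus $J\mapsto N$ defines a functor $\D_s(\sA;X)\to\ENH_R(\sA;\E(X))$. The adjoint map $\pi N\to J$ is natural in $J$. It is a quasi-isomorphism, since $N\to\rho\pi N$ and $N\to\rho J$ are. If $J=\pi U$, then $N\to\rho\pi U\leftarrow U$ gives a natural isomorphism $N\cong U$ by Proposition~\ref{p:rectify}(b). So the two functors are quasi-inverse.
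\end{proof}

For $\sA=R$ we obtain the equivalence $[\E(X)]\simeq\D(X)$, which we use from now on.

\section{Four operations}\label{s:four}

\subsection{Operations}

\begin{definition}
An \emph{operation} is a dg functor $T\colon\C(X_1)\otimes\dots\otimes\C(X_n)\to\C(Y)$ with the following property. For h-flat $M_1,\dots,M_n$, the complex $T(M_1,\dots,M_n)$ is acyclic if one $M_i$ is acyclic, and it is small if all $M_i$ are small.
\end{definition}

All composites of $\cO$, $\otimes$ and inverse images are operations. We abbreviate tuples by single letters.

Let $T$ be an operation, and let $f_i\colon F_i\to M_i$ be morphisms in $\D(\sA_i;X_i)$ with flat sources. By Lemma~\ref{l:resolve} we can write $f_i=v_iu_i^{-1}$ as a roof with flat apex. Then $T(u)$ is a quasi-isomorphism, and we put
\[T\la f\ra=T(v)T(u)^{-1}\colon T(F)\to T(M)\quad\text{in }\D(\sA_1\otimes\dots\otimes\sA_n;Y).\]
Any two such roofs have a common refinement with flat apex, so this is well defined. It is natural in $T$ and compatible with restriction of parameters. We have $T\la vf\ra=T(v)T\la f\ra$ for transformations $v$. We also have $T\la ff'\ra=T\la f\ra T\la f'\ra$ when both sides are defined. Finally, suppose that $T$, $T'$ and $TT'$ are operations, and that $g\colon G\to T'(F)$ has flat source. Then
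\begin{equation}\label{e:nested}
T\bigl\la T'\la f\ra\circ g\bigr\ra=(TT')\la f\ra\circ T\la g\ra.
\end{equation}
Indeed, with $g'=T'(u)^{-1}g$ the left side is $TT'(v)\,T\la g'\ra$, while $T\la g\ra=TT'(u)\,T\la g'\ra$.

\subsection{Lifts of derived functors}\label{s:lifts}
For an operation $T$, the functor $T\phi=T(\phi_{X_1},\dots,\phi_{X_n})$ has moderate source and small values. Theorem~\ref{t:represent} provides a dg functor and an isomorphism
\[\ul T\colon\E(X_1)\otimes\dots\otimes\E(X_n)\to\E(Y),\qquad\theta_T\colon\phi\,\ul T\xrightarrow{\ \sim\ }T\phi.\]
The isomorphism $\theta_T$ identifies $[\ul T]$ with the left derived functor of $T$, as a triangulated functor. We fix such data for $T=\cO,\otimes,\alpha^*$. The derived tensor product and inverse image have right adjoints, so Proposition~\ref{p:adjoint} gives dg functors $\ul\sHom$ and $\ul\alpha_*$. The cohomology of $\psi$ is a graded adjunction isomorphism. It identifies the induced functors with $\dR\sHom$ and $\dR\alpha_*$, compatibly with shifts.

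\subsection{Lifts of relations}
Let $t$ be a formula, that is, a tree whose vertices are labeled by operations with fixed lifts. Write $t^\flat$ for the composite of the operations and $\ul t$ for the composite of their lifts. \emph{We only consider families of formulas in which every $t^\flat$ is an operation.} Define $\theta_t\colon\phi\,\ul t\to t^\flat\phi$ recursively by $\theta_\id=\id$ and
\[\theta_{T(t_1,\dots,t_n)}=T\la\theta_{t_1},\dots,\theta_{t_n}\ra\circ\theta_T(\ul t_1,\dots,\ul t_n).\]
Induction on $t$, using \eqref{e:nested}, gives
\begin{equation}\label{e:subst}
\theta_{ts}=t^\flat\la\theta_s\ra\circ\theta_t(\ul s)
\end{equation}
for the substitution of a tuple $s$ of formulas into $t$.

Call $t$ \emph{clean} if $\theta_t$ is invertible. This can be tested on objects. By induction, $t$ is clean if all its vertices preserve h-flat complexes.

Let $t^\flat\xrightarrow{\sigma}S\xleftarrow{w}t'^\flat$ be transformations of operations. A 2-morphism $x\colon\ul t\to\ul t'$ \emph{lies over} $(\sigma,w)$ if
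\[\sigma\circ\theta_t=w\circ\theta_{t'}\circ\phi(x).\]
Here $\sigma$ and $w$ are evaluated at $\phi$.

\begin{lemma}\label{l:over}
\begin{enumerate}
\item If $t'$ is clean and $w$ is a quasi-isomorphism, exactly one 2-morphism lies over $(\sigma,w)$.
\item Let $x\colon\ul t\to\ul t'$ lie over $(\sigma,w)$, and let $y\colon\ul s\to\ul s'$ lie over $(\sigma',w')$. Then the horizontal composite $x*y$ lies over $(\sigma*\sigma',w*w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Theorem~\ref{t:represent}. For (b), equation \eqref{e:subst} and naturality of $T\la f\ra$ in $T$ give
\[(\sigma*\sigma')\theta_{ts}=S\la\sigma'\theta_s\ra\circ(\sigma\theta_t)(\ul s),\]
and likewise for $w*w'$. Write $x*y=x(\ul s')\circ\ul t(y)$. Then
\begin{align*}
(w*w')\,\theta_{t's'}\,\phi(x*y)
&=S\la w'\theta_{s'}\ra\circ(\sigma\theta_t)(\ul s')\circ\phi\,\ul t(y)\\
&=S\la w'\theta_{s'}\ra\circ S\la\phi(y)\ra\circ(\sigma\theta_t)(\ul s)\\
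&=S\la\sigma'\theta_s\ra\circ(\sigma\theta_t)(\ul s).
\end{align*}
The second equality is the interchange law, applied to zig-zags representing $\sigma\theta_t$ and $y$.
\end{proof}

\begin{proposition}\label{p:four}
Let $t,t'$ be formulas in $\cO$, $\otimes$ and inverse images along morphisms of $R$-ringed topoi. Each transformation $\sigma\colon t^\flat\to t'^\flat$ induces a 2-morphism $\ul\sigma\colon\ul t\to\ul t'$ that lifts its derived transformation. The map $\sigma\mapsto\ul\sigma$ is $R$-linear, and it preserves identities and vertical and horizontal composition.
\end{proposition}

\begin{proof}
All these formulas are clean. Let $\ul\sigma$ lie over $(\sigma,\id)$, so that $\phi(\ul\sigma)=\theta_{t'}^{-1}\sigma\theta_t$. Horizontal composition is covered by Lemma~\ref{l:over}, and the other claims are read off from this formula.
\end{proof}

This lifts (F1) and proves Theorem~\ref{t:precise}(c).

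\section{Two operations}\label{s:two}

\subsection{Proper direct image}
Let $\alpha\colon Y\to X$ be separated and locally proper. Its fibers $Y_x$ are locally compact Hausdorff spaces. We use the following results of \cite{SS} on abelian sheaves.
\begin{itemize}
\item $\alpha_!\beta_!=(\alpha\beta)_!$ (Thm.~3.6).
\item $\alpha_!$ commutes with base change, so $(\alpha_!F)_x=\Gamma_c(Y_x;F)$ (Thm.~4.4). It commutes with filtered colimits (Lemma~4.6).
\item Flabby sheaves are c-soft on the fibers, and sheaves that are c-soft on the fibers are $\alpha_!$-acyclic (5.3, Lemma~5.5).
\item The projection formula holds for torsion-free sheaves on $X$ (Thm.~6.2).
\item In finite cohomological dimension, unbounded complexes of $\alpha_!$-acyclic sheaves compute $\dR\alpha_!$ (Lemma~12.4).
\end{itemize}
In particular, the higher proper direct images of an $\cO_Y$-module are those of its underlying abelian sheaf.

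A \emph{resolution on $Y$} is a bounded $\sU$-small complex $L$ of torsion-free abelian sheaves with a quasi-isomorphism $\bZ_Y\to L$. Tensor products with $L$ are taken over $\bZ$. The map $M\to L\otimes M$ is a quasi-isomorphism for every complex $M$.

We call $L$ \emph{adapted} to $\alpha$ if each functor $\alpha_!(L^i\otimes-)$ is exact on $\cO_Y$-modules. By passing to filtered colimits, it suffices to test this on $\sU$-small modules. If $L$ is adapted, then $\alpha_!(L\otimes-)$ preserves all quasi-isomorphisms.

\begin{lemma}\label{l:adapted}
Let $\alpha\colon Y\to X$ be a separated, locally proper morphism of ringed spaces.
\begin{enumerate}
\item An adapted resolution $L$ exists if and only if $\alpha$ is $!$-able. In that case the canonical map $\alpha_!(L\otimes M)\to\dR\alpha_!M$ is invertible for all $M$.
\item Let $L$ be adapted. Then so is $L\otimes K$ for every resolution $K$ on $Y$. The inverse image of $L$ is adapted to every base change of $\alpha$. If $K$ is adapted to a $!$-able $\beta\colon Z\to Y$, then $\beta^{-1}L\otimes K$ is adapted to $\alpha\beta$.
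\item For adapted $L$, all complexes $M,N$ and all cartesian squares $\alpha\beta'=\beta\alpha'$, the canonical maps
\begin{align*}
\alpha_!(L\otimes M)\otimes N&\to\alpha_!(L\otimes M\otimes\alpha^*N),\\
\beta^*\alpha_!(L\otimes M)&\to\alpha'_!(\beta'^{-1}L\otimes\beta'^*M)
\end{align*}
are isomorphisms of complexes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\cG$ be the Godement resolution of $\bZ_Y$. It splits on stalks, so its components and cycle sheaves are torsion-free. For every sheaf $F$, the sheaf $\cG^j\otimes F$ is a module over the flabby sheaf of rings $\cG^0$. Hence it is c-soft on the fibers \cite[II.9.16]{B}. So $\cG\otimes F$ is an $\alpha_!$-acyclic resolution of $F$.

Suppose that the cohomological dimension is at most $d$, and put $L=\tau_{\leq d}\cG$. For an $\cO_Y$-module $F$ and $j>0$ we have $\dR^j\alpha_!(L^d\otimes F)=\dR^{j+d}\alpha_!F=0$. So all $L^i\otimes F$ are $\alpha_!$-acyclic, and $L$ is adapted.

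Conversely, let $L$ be adapted. For $j>0$,
\[\dR^j\alpha_!(L^i\otimes F)=H^j\alpha_!(L^i\otimes\cG\otimes F)=\alpha_!(L^i\otimes H^j(\cG\otimes F))=0.\]
So $L\otimes F$ is a bounded $\alpha_!$-acyclic resolution. Thus $\alpha$ is $!$-able, and $L\otimes M$ computes $\dR\alpha_!M$.

(b) The first claim is clear. For the second, it is enough to see that $\Gamma_c(Y_x;L^i\otimes-)$ is exact on $\cO_Y|_{Y_x}$-modules. It is left exact. Let $\iota\colon Y_x\to Y$ be the inclusion, so that $\iota^{-1}\iota_*=\id$. A surjection $F\to F''$ on $Y_x$ is the restriction of the surjection from $\iota_*F$ onto its image in $\iota_*F''$. So surjections are preserved. The third claim follows from
\[(\alpha\beta)_!(\beta^{-1}L^i\otimes K^j\otimes F)\cong\alpha_!(L^i\otimes\beta_!(K^j\otimes F)).\]

(c) Since $\alpha_!$ commutes with sums, we may argue componentwise. On stalks both maps have the form
\[\Gamma_c(Y_x;L^i\otimes F)\otimes_{\cO_{X,x}}N\to\Gamma_c(Y_x;L^i\otimes F\otimes_{\cO_{X,x}}N).\]
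Both sides are right exact in $N$ and commute with sums, and they agree for $N=\cO_{X,x}$.
\end{proof}

Thus $!$-able morphisms are stable under composition and base change. For each of them fix an adapted resolution $L_\alpha$, and let $\ul\alpha_!$ be a lift of the operation $\alpha_!(L_\alpha\otimes-)$ as in \ref{s:lifts}. It induces $\dR\alpha_!$. This functor commutes with sums, so it has a right adjoint $\alpha^!$ by Brown representability \cite[Thm.~14.3.1]{KS}. Proposition~\ref{p:adjoint} lifts $\alpha^!$ to a right adjoint $\ul\alpha^!$ in $\ENH_R$.

\subsection{Lifts of commutative diagrams}
Let $c=(Z,q_i,p)$ be a correspondence and let $L$ be adapted to $p$. Then
\[\Phi_{c,L}(M_1,\dots,M_n)=p_!(L\otimes q_1^*M_1\otimes\dots\otimes q_n^*M_n)\]
is an operation. By Lemma~\ref{l:adapted}(b),(c), a composite of such operations is canonically isomorphic to the operation of the composite correspondence. Its resolution is the tensor product of the inverse images of the given ones.

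These isomorphisms are associative. Indeed, $p_!\subset p_*$, so a map into $\Phi_{c,L}(M)$ is determined by its adjoint map on $Z$. For either bracketing, this adjoint is obtained by pulling back and applying the counit $p^{-1}p_!\to\id$ of every factor.

So for each left formula $t$ on ringed spaces we have an identification $t^\flat=\Phi_{c_t,L_t}$, compatible with substitution. In particular, $t^\flat$ is an operation.

A \emph{proper morphism} $g\colon c'\to c$ is a morphism $Z'\to Z$ of $R$-ringed spaces that commutes with all legs and is proper as a continuous map. Let $L$ and $L'$ be adapted to $p$ and $p'$. Pulling back sections and using $\bZ\to L$ and $\bZ\to L'$, we get transformations
\begin{equation}\label{e:cospan}
\Phi_{c,L}\longrightarrow\Phi_{c',\,g^{-1}L\otimes L'}\longleftarrow\Phi_{c',L'}.
\end{equation}
The second is a quasi-isomorphism, because $p'_!(L'\otimes-)$ preserves quasi-isomorphisms. Let $g^\sharp\colon\Phi_{c,L}\phi\to\Phi_{c',L'}\phi$ be the resulting morphism in the derived category with parameters.

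For $h\colon c''\to c'$ we have $h^\sharp g^\sharp=(gh)^\sharp$. To see this, map the three diagrams \eqref{e:cospan} compatibly to the operation of $c''$ with resolution $(gh)^{-1}L\otimes h^{-1}L'\otimes L''$. The map from $\Phi_{c'',L''}$ to it is a quasi-isomorphism, which gives the equality. If $g$ is an isomorphism, so is $g^\sharp$. For $g=\id$ and $L=L'$, the morphism $g^\sharp$ is an invertible idempotent, hence the identity.

We say that $x\colon\ul t\to\ul t'$ \emph{lies over} $g\colon c_{t'}\to c_t$ if $\theta_{t'}\phi(x)=g^\sharp\theta_t$.

\begin{theorem}\label{t:coherence}
Consider left formulas on $R$-ringed spaces.
\begin{enumerate}
\item The relation of lying over is preserved by identities, by vertical and horizontal composition, and by inverting $x$ and $g$ when both are invertible.
\item If $t'$ is clean, exactly one 2-morphism lies over each proper morphism $g\colon c_{t'}\to c_t$. It is invertible if $g$ is invertible and $t$ is clean.
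\item The following formulas are clean: those in which $\alpha_!$ occurs only for flat $\alpha$; the formula $\alpha_!(s)$ for clean $s$; the formula $\alpha_!x\otimes y$; and $\beta^*\alpha_!$ for a Tor-independent square.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Identities, vertical composites and inverses are covered by the properties of $g^\sharp$. A horizontal composite of diagrams \eqref{e:cospan} is, after reordering tensor factors, the diagram \eqref{e:cospan} of the induced proper morphism between the fiber products. This is again checked on adjoint maps. Now apply Lemma~\ref{l:over}(b).

(b) This follows from Theorem~\ref{t:represent}.

(c) Let $\alpha$ be flat, $M$ h-flat and $N$ acyclic. By Lemma~\ref{l:adapted}(c), $\alpha_!(L\otimes M)\otimes N$ is acyclic. So $\alpha_!(L\otimes-)$ preserves h-flat complexes, which gives the first case. The second holds because $\alpha_!(L\otimes-)$ preserves all quasi-isomorphisms. The third holds because tensoring with an h-flat complex does.

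For the last case, let $M$ be h-flat and let $x'$ be a point over $x\in X$. Choose a free resolution $Q\to\cO_{X',x'}$ over $\cO_{X,x}$. As in Lemma~\ref{l:adapted}(c), the stalk of $\theta$ at $x'$ is
\[\Gamma_c(Y_x;L\otimes M\otimes_{\cO_{X,x}}Q)\to\Gamma_c(Y_x;L\otimes M\otimes_{\cO_{X,x}}\cO_{X',x'}).\]
By Tor-independence, $\cO_Y\otimes Q\to\cO_Y\otimes\cO_{X',x'}$ is a quasi-isomorphism on $Y_x$. It stays one after tensoring with $M$ over $\cO_Y$ and applying $\Gamma_c(Y_x;L\otimes-)$.
\end{proof}

\subsection{Lifts of relations}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:precise}]
We must lift each generator, compare it with its derived counterpart, and check the relations of $\FML_R$. Part (e) is Proposition~\ref{p:verdier}. So a lift is invertible as soon as its derived counterpart is. Opposite generators are sent to the opposites of the lifts.

(F1) and (F3) were lifted in Propositions~\ref{p:four} and~\ref{p:adjoint}.

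The targets of the 2-morphisms (F2) are clean. We take the unique 2-morphisms over the canonical isomorphisms of correspondences. They are invertible in the stated cases by Theorem~\ref{t:coherence}. On homotopy categories they are the underived composition, projection and base change maps, evaluated on complexes with $\alpha_!$-acyclic components. By Lemma~\ref{l:adapted}(a), the maps $\id^\sharp$ that change the resolution are compatible with the identifications with $\dR\alpha_!$. So we obtain the usual derived transformations. On ringed spaces the lifts of (F1) also lie over the canonical isomorphisms. Part (d) now follows from Theorem~\ref{t:coherence}.

We define the lifts of (F4) by conjugation. The composition and identity isomorphisms are conjugate to those for $\alpha^*$ and $\alpha_!$. The four $\sHom$-isomorphisms are conjugate, in the variable $z'$, to
\begin{gather*}
z'\otimes(x\otimes y)\cong(z'\otimes x)\otimes y,\qquad\alpha^*z'\otimes\alpha^*x\cong\alpha^*(z'\otimes x),\\
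\alpha_!(\alpha^*z'\otimes x)\cong z'\otimes\alpha_!x,\qquad\alpha_!(z'\otimes\alpha^*x)\cong\alpha_!z'\otimes x.
\end{gather*}
The derived isomorphisms arise by the same conjugations, cf.\ \cite[\S\S6, 7]{S}. This gives the comparison and part (b).

For (F5), let $\alpha\colon Y\to X$ be any morphism of $R$-ringed spaces. If $\alpha$ is $!$-able, the quasi-isomorphisms $\alpha_!\pi\to\alpha_!(L_\alpha\otimes\pi)\leftarrow\alpha_!(L_\alpha\otimes\phi)$ give an isomorphism $f\colon\phi\,\ul\alpha_!\cong\alpha_!\pi$. Otherwise we define $\ul\alpha_!$ by choosing such an isomorphism, using Theorem~\ref{t:represent}. The composite
\[\phi\,\ul\alpha^*\ul\alpha_!\cong\alpha^*\phi\,\ul\alpha_!\xrightarrow{\alpha^*\la f\ra}\alpha^*\alpha_!\pi\to\alpha^*\alpha_*\pi\to\pi\cong\phi\]
defines a 2-morphism $\ul\alpha^*\ul\alpha_!\to\id$. Its adjoint $\ul\alpha_!\to\ul\alpha_*$ lifts $\dR\alpha_!\to\dR\alpha_*$.

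Finally, $\ENH_R(R;\E(X))=[\E(X)]\simeq\D(X)$. So each complex lifts to an object, the 2-morphisms (F6) lift uniquely, and their relations hold.

The comparison isomorphisms for the generating 1-morphisms are compatible with all generating 2-morphisms. They therefore form the pseudo-natural equivalence in (a).
\end{proof}

\section{Some counterexamples}\label{s:counter}

\subsection{Injective enhancements}
The following extends the idea of \cite[Lemma~4.4]{S}.

\begin{proposition}
Suppose that for every $a\in R$ the direct image along $(\pt,R/(a))\to(\pt,R)$ lifts to a dg functor $\II(\pt,R/(a))\to\II(\pt,R)$. Then $R$ is von Neumann regular.
\end{proposition}

\begin{proof}
Put $N=(a)/(a^2)$, and let $J$ be the image of an injective resolution of $N$. By linearity, $aJ=0$. Hence $\dR\Hom_R(R/(a),N)=\Hom_R(R/(a),J)=J\simeq N$. So $\Hom_R((a),N)=\Ext^1_R(R/(a),N)$ vanishes. It contains the projection $(a)\to N$, so $N=0$.
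\end{proof}

\subsection{Zig-zags are necessary}

\begin{lemma}\label{l:central}
Let $\sE$ be a pretriangulated dg category. Let $y$ and $z$ be closed dg natural endomorphisms of $\id_\sE$, of degrees $0$ and $1$. If $z_P$ is exact and $M$ is a cone of $y_P$, then $z_M$ is exact.
\end{lemma}

\begin{proof}
Both $y$ and $z$ extend to the identity functor of the category of dg $\sE$-modules. Exactness of $z_M$ is invariant under homotopy equivalence. So we may take $M$ to be the strict cone of $y_P$. Write $z_P=dh$. By naturality, $y_P$ commutes with $h$. So $(h,h)$ is an endomorphism of the arrow $y_P$, with differential $(z_P,z_P)$. The cone is a dg functor on arrows, so $\op{Cone}(z_P,z_P)=d\op{Cone}(h,h)$. Naturality of $z$ with respect to the structure maps of the cone gives $z_M=\op{Cone}(z_P,z_P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:no}]
Let $A=R[t]$, $B=R[s,t]$, $X=(\pt,A)$ and $Z=(\pt,B)$. Let $p,q\colon Z\to X$ be given by $t\mapsto s$ and $t\mapsto t$, and let $\Delta\colon X\to Z$ be the diagonal. Consider
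\[\Phi(K,M)=p_!(K\otimes q^*M),\qquad K=\Delta_!\cO=B/(s-t).\]
Isomorphisms from (F1) and (F2) give
\[\Phi(K,M)\cong p_!\Delta_!(\cO\otimes\Delta^*q^*M)\cong M.\]
Suppose that the theorem fails. Then we get a dg lift $\ul\Phi$ of $\Phi$, a lift $\ul K$ of $K$, and objectwise homotopy equivalences
\[\id\xrightarrow{u}\ul\Phi(\ul K,-)\xrightarrow{v}\id\]
on an enhancement $\sE$ of $\D(X)$. So every closed endomorphism $g$ of $\ul K$ gives a closed dg natural endomorphism $v\circ\ul\Phi(g,-)\circ u$ of $\id_\sE$. Let $y$ come from multiplication by $t$. Let $z$ come from the class $\xi\in\Ext^1_B(K,K)$ of
\[0\to K\xrightarrow{s-t}B/(s-t)^2\to K\to0.\]

Let $P\in\sE$ represent $A$. The class of $y_P$ is $t$ times a unit of $A$, so its cone $M$ represents $A/(t)$. As $\Ext^1_A(A,A)=0$, the cycle $z_P$ is exact. By Lemma~\ref{l:central}, so is $z_M$. Hence $\Phi(\xi,A/(t))=0$.

On the other hand, the terms of the displayed sequence are free over $R[t]$. So $\Phi(\xi,A/(t))$ is the class of
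\[0\to R\to R[s]/(s^2)\to R\to0\]
over $R[s]$. This sequence does not split, since $R\neq0$.
\end{proof}

\subsection{Commutativity in derived categories is not enough}
Theorem~\ref{t:precise}(c),(d) cannot be extended to all diagrams that commute in $\TRCAT_R$. The following is a variant of an example of C\u{a}ld\u{a}raru \cite[App.~B]{C}.

\begin{example}
Let $k$ be a residue field of $R$. Let $q$ and $p$ be the projections from $(\pt,k[s,t])$ to $X=(\pt,k[t])$ and $Y=(\pt,k[s])$. Put $\Phi(K,M)=p_!(K\otimes q^*M)$. Let $s$ act as zero on $k(t)$ and $k[t]$, and choose
\[0\neq g\in\Ext^2_{k[s,t]}(k(t),k[t])=\Ext^1_{k[t]}(k(t),k[t]).\]
Every object of $\D(X)$ is a sum of shifted modules. Both kernels are flat over $k[t]$, so on a module, $\Phi(g,-)$ is an $\Ext^2$ class over $k[s]$. Hence $\Phi(g,-)=0$ in $\TRCAT_R$.

Now let $\sA$ be the moderate category with one object and endomorphisms $R[t]$. By Theorem~\ref{t:represent}, the module $k[t]$ with its $\sA$-action is isomorphic to $\phi U$ for some $U\colon\sA\to\E(X)$. The isomorphism $\theta_\Phi$ identifies $\phi\,\ul\Phi(g,U)$ with $g$ in $\D(\sA;Y)$, which is the derived category of $k[s,t]$-modules. So $\ul\Phi(g,-)\neq0$ in $\ENH_R$.
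\end{example}

\end{document}
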